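# A short proof of the existence of dissipative weak solutions to the compressible Navier–Stokes equations with inflow and outflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon, Novotný and Satko constructed renormalized dissipative weak solutions of the barotropic Navier–Stokes system with general inflow–outflow data, for $\gamma>d/2$. We give a short proof that assumes no existence or compactness theorem from fluid mechanics. It uses no density diffusion, artificial pressure, Bogovskii operator, higher integrability estimate or oscillation defect measure, and it works on every bounded Lipschitz domain. We also restore an outflow term that is missing from the energy inequality in the original statement.

## 1. The theorem and its context

### 1.1 Setting

We consider, in $Q=(0,T)\times\Omega$,

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\nabla u), \tag{1}$$

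where $\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^t)+\lambda\operatorname{div}u\,\mathbb I$, $\mu>0$, $\lambda\ge0$. We prescribe $u=u_B$ on $\partial\Omega$ and $\rho=\rho_B$ on $\Gamma_{\rm in}=\{u_B\cdot\mathbf n<0\}$. Let $\Gamma_{\rm out}=\{u_B\cdot\mathbf n>0\}$. The hypotheses are as follows.

* **(A1)** $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded Lipschitz domain, and $u_\infty\in W^{1,\infty}(\Omega;\mathbb R^d)$ is any extension of $u_B$. The function $\rho_B$ is measurable and lies between two positive constants.
* **(A2)** $p\in C[0,\infty)\cap C^1(0,\infty)$, $p(0)=0$ and $p'>0$. Moreover $p'(\rho)\ge c_1\rho^{\gamma-1}-c_0$ and $p(\rho)\le c_2\rho^\gamma+c_0$, with $c_1,c_2>0$ and $\gamma>d/2$.
* **(A3)** $\rho_0\ge0$ and $\int_\Omega\big(\frac12\rho_0|u_0|^2+H(\rho_0)\big)<\infty$, where $H(\rho)=\rho\int_1^\rho p(\xi)\xi^{-2}d\xi$.

Thus $\rho H'-H=p$, $H''=p'/\rho>0$, and $c\rho^\gamma-C\le H\le C(1+\rho^\gamma)$. Throughout,

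$$v=u-u_\infty,\qquad s=\frac{2\gamma}{\gamma+1},\qquad Q_\tau=(0,\tau)\times\Omega,\qquad \Phi(y|z)=\Phi(y)-\Phi(z)-\Phi'(z)(y-z).$$

We write $L^qY$ for $L^q(0,T;Y)$.

**The continuity equation.** The incoming and outgoing boundaries of $Q_\tau$ are

$$\Sigma_\tau^-=(\{0\}\times\Omega)\cup((0,\tau)\times\Gamma_{\rm in}),\qquad \Sigma_\tau^+=(\{\tau\}\times\Omega)\cup((0,\tau)\times\Gamma_{\rm out}).$$

They carry the measure $dx$ on the time slices and $|u_B\cdot\mathbf n|\,dS\,dt$ on the lateral parts. Put

$$\mathcal B_\tau[g]=\int_{\Sigma_\tau^+}g-\int_{\Sigma_\tau^-}g .$$

A scalar unknown $z$ consists of a function on $Q$, with a slice $z(t)$ for every $t\in[0,T]$, together with values on $(0,T)\times\partial\Omega$. The lateral values are part of the unknown and are not assumed to be traces. We write $L_uz=f$ if

$$\mathcal B_\tau[z\varphi]=\int_{Q_\tau}\big(z(\partial_t\varphi+u\cdot\nabla\varphi)+f\varphi\big)\quad\text{for all }\tau\in[0,T],\ \varphi\in{\rm Lip}(\overline Q). \tag{2}$$

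**Momentum and energy.** For a function $P$ on $Q$, set

$$\langle F_P(t),\phi\rangle=\int_\Omega\Big(\rho v\cdot(u\cdot\nabla\phi)-\rho(u\cdot\nabla u_\infty)\cdot\phi-\mathbb S(\nabla u):\nabla\phi+P\operatorname{div}\phi\Big),$$

$$K(t)=\frac12\int_\Omega\rho|v|^2(t),\qquad \mathcal D_\tau=\int_{Q_\tau}\Big(\mathbb S(\nabla u):\nabla v+\rho(u\cdot\nabla u_\infty)\cdot v\Big).$$

Quantities at time $0$ are computed from the initial data.

**Theorem.** *Assume (A1)–(A3). There is a pair $(\rho,u)$ with*

$$0\le\rho\in C_w([0,T];L^\gamma)\cap L^\gamma(\Sigma_T^+),\quad v\in L^2H_0^1,\quad \rho v\in C_w([0,T];L^s),\quad K\in L^\infty(0,T),$$

*with $\rho(0)=\rho_0$, $(\rho v)(0)=\rho_0v_0$ and $\rho=\rho_B$ on $\Gamma_{\rm in}$, that has the following properties.*

**(a)** *$L_u\rho=0$. Also $L_ub(\rho)=(b(\rho)-\rho b'(\rho))\operatorname{div}u$ whenever $b\in C^1[0,\infty)$ and $b'$ has compact support.*

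**(b)** *For all $\tau$ and all Lipschitz fields $\varphi$ vanishing on $[0,T]\times\partial\Omega$,*

$$\Big[\int_\Omega\rho v\cdot\varphi\Big]_0^\tau=\int_0^\tau\Big(\int_\Omega\rho v\cdot\partial_t\varphi+\langle F_{p(\rho)},\varphi\rangle\Big)dt .$$

**(c)** *For a.e. $\tau$,*

$$K(\tau)+\mathcal D_\tau+\mathcal B_\tau[H(\rho)]+\int_{Q_\tau}p(\rho)\operatorname{div}u_\infty\le K(0).$$

**(d)** *For a.e. $\tau$ and all $r,U\in C^1(\overline Q)$ with $r>0$ and $U|_{\partial\Omega}=u_B$,*

$$\begin{aligned}
&\Big[\int_\Omega\tfrac12\rho|u-U|^2\Big]_0^\tau+\mathcal B_\tau[H(\rho|r)]+\int_{Q_\tau}\mathbb S(\nabla u):\nabla(u-U)\\
&\quad\le\int_{Q_\tau}\Big(\rho\big(\partial_tU+u\cdot\nabla U+\nabla H'(r)\big)\cdot(U-u)-p(\rho|r)\operatorname{div}U\Big)\\
&\qquad+\int_{Q_\tau}(r-\rho)H''(r)\big(\partial_tr+\operatorname{div}(rU)\big).
\end{aligned}$$

### 1.2 Relation to the original statement

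The existence theorem of Kwon, Novotný and Satko [KNS, Theorem 2.2] assumes in addition that $\partial\Omega$ and $u_B$ are $C^2$, that $\rho_B$ is continuous, and that $\operatorname{div}u_\infty\ge0$ near $\partial\Omega$. Its weak and renormalized equations are special cases of (a) and (b). The weak continuity of $b(\rho)$ in time follows from (2).

Its relative energy inequality is (d) for pairs satisfying $\partial_tr+\operatorname{div}(rU)=0$, with the nonnegative integral over $\Gamma_{\rm out}$ dropped. To match the two formulas, put $V=U-u_\infty$ and integrate by parts:

$$\int_\Omega\rho\nabla H'(r)\cdot(U-u)=\int_\Omega\Big(-p'(r)v\cdot\nabla r-p(r)\operatorname{div}V+\frac{r-\rho}{r}p'(r)(v-V)\cdot\nabla r\Big).$$

**A necessary correction.** The energy inequality printed in [KNS] is (c) without the term $\int_0^\tau\int_{\Gamma_{\rm out}}H(\rho)u_B\cdot\mathbf n$. Since $H<0$ on $(0,1)$, that form is false in general.

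Indeed, take $u_\infty=u_0=e$, a nonzero constant, and $\rho_0=\rho_B=\frac12$. The relative energy inequality with $(r,U)=(\frac12,e)$ forces $(\rho,u)=(\frac12,e)$. The printed inequality then says $0\le\tau H(\frac12)\int_{\Gamma_{\rm in}}|e\cdot\mathbf n|$, which fails.

Inequality (c) gives the printed form with $\tau|\min H|\int_{\Gamma_{\rm out}}u_B\cdot\mathbf n$ added on the right. Since $\mathcal B_\tau[\rho]=0$, it also gives the printed form verbatim for any nonnegative normalization $H+c\rho$ of the potential.

### 1.3 Previous proofs and what is new

For impermeable boundaries, existence is due to Lions [L] and, for $\gamma>d/2$, to Feireisl, Novotný and Petzeltová [F, FNP]. Inflow was treated under geometric restrictions by Novo [N] and Girinon [Gi], and in general in [CJN, CNY]. The proof in [KNS] takes both its construction and its density compactness from [CJN]. Later formulations keep the outflow density as an unknown [AFN, KN, FN], as we do.

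To my knowledge, all earlier proofs for inflow in the range $\gamma>d/2$ follow the three-level scheme of [FNP]. The numerical construction of [KN] needs $\gamma>3$. The diffusion-free scheme of [CMZ] has five parameters, is set on the torus, and needs $\gamma\ge9/5$ when $d=3$. The recent preprints [HPZ, LZ] lower the exponent for problems without inflow by means of additional estimates; we do not pursue that direction.

| | [KNS] together with [CJN] | This paper |
|---|---|---|
| Limits in the nonlinear problem | three | two |
| Added terms | density diffusion, its compensator, a 4-Laplacian, artificial pressure | one friction term |
| Effective flux arguments | two | one |
| Pressure concentrations | separate Bogovskii estimates | the same flux lemma and one explicit test field |
| Density oscillations | defect measure, renormalization of the limit, entropy comparison | one entropy comparison |

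The simplification rests on three devices, which I have not found in the literature in this form.

1. We penalize $\|v\|_\infty+\|\operatorname{div}v\|_\infty$. This norm keeps the density bounded while the continuity equation stays exact. Lions's test functions are bounded in the same norm, so the penalty disappears from the flux identity (§3).
2. We compare the entropy of a truncated density with the entropy of its own weak limit. The pressure absorbs the truncation error, leaving $O(k^{1-\gamma}\log^2k+k^{-1}\log k)$ at truncation level $k$ (§4.4).
3. We extend boundary values as $W^{1,1}$ functions in space-time. This renormalizes the initial, final, inflow and outflow values at once (Lemma 1).

Several ideas are borrowed. The effective flux and the entropy $\rho\log\rho$ come from [L], and the truncations, the coercive use of the pressure and the div–curl argument from [F, FNP]. Obtaining compactness from an energy comparison when the divergence is bounded is an idea of [FLM]. The time-difference argument in §3 is that of [AL]. Renormalization with traces goes back to [B], and boundary-layer test fields appear in [K]. Section 5 is the standard calculation of [FJN, AFN].

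### 1.4 Tools

Besides textbook functional analysis, including Mazur's lemma and Schaefer's fixed point theorem, we use three classical linear results.

* **DiPerna–Lions [DL].** Let $u\in L^1_{\rm loc}(\mathbb R;W^{1,1}_{\rm loc})$, $z\in L^\infty$ and $f\in L^1_{\rm loc}$ satisfy $\partial_tz+\operatorname{div}(zu)=f$ in $\mathcal D'(\mathbb R^{1+d})$. Then, for $\Phi\in C^1$,
$$\partial_t\Phi(z)+\operatorname{div}(\Phi(z)u)=\Phi'(z)f+(\Phi(z)-z\Phi'(z))\operatorname{div}u .$$
* **Gagliardo [Ga].** Every $L^1$ function on the boundary of a bounded Lipschitz domain in $\mathbb R^m$ is the trace of a function in $W^{1,1}(\mathbb R^m)$. By truncation, bounded data have a bounded extension.
* **Calderón–Zygmund.** Let $1<q<\infty$. On functions extended by zero, $\nabla\Delta^{-1}$ is bounded from $L^q(\Omega)$ to $W^{1,q}(\Omega)$. The operator $\mathcal R=\nabla\Delta^{-1}\operatorname{div}$ is symmetric and bounded on $L^q(\mathbb R^d)$.

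Subsequences are not relabelled.

## 2. Transport and weak limits

**Lemma 1 (chain rule).** *Let $v\in L^2H^1_0$ and $f\in L^1(Q)$, and let $z$ be bounded with $L_uz=f$. Then, for $\Phi\in C^1$,*

$$L_u\Phi(z)=\Phi'(z)f+(\Phi(z)-z\Phi'(z))\operatorname{div}u .$$

*Proof.* Fix $\tau>0$. Extend $u_\infty$ to a Lipschitz field on $\mathbb R^d$, and set $u=u_\infty$ outside $Q_\tau$. Choose a bounded $Z\in W^{1,1}(\mathbb R^{1+d})$ whose trace on the boundary of the Lipschitz domain $Q_\tau$ is $z$. For compactly supported Lipschitz $\varphi$, the Gauss–Green formula gives

$$\int_{\mathbb R^{1+d}\setminus Q_\tau}\Big(Z(\partial_t\varphi+u\cdot\nabla\varphi)+(\partial_tZ+\operatorname{div}(Zu))\varphi\Big)=-\mathcal B_\tau[z\varphi].$$

Add this to (2). The function equal to $z$ in $Q_\tau$ and to $Z$ outside then solves a continuity equation in $\mathbb R^{1+d}$ with a locally integrable source. Apply the DiPerna–Lions lemma to it, and subtract the Gauss–Green formula for $\Phi(Z)$, whose trace is $\Phi(z)$. ∎

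We will combine Lemma 1 with the following observation. If $z_n$ is uniformly bounded, $z_n\rightharpoonup z$ on $\Sigma_\tau^+$, and $z_n\to z$ a.e. on $\Sigma_\tau^-$, then

$$\mathcal B_\tau[\Phi(z_n)]-\mathcal B_\tau[\Phi(z)]=\int_{\Sigma_\tau^+}\Phi(z_n|z)+o(1). \tag{3}$$

Our approximate solutions will satisfy

$$\sup_\tau\int_{\Sigma_\tau^\pm}\rho^\gamma+\operatorname*{ess\,sup}_tK(t)+\int_Q|\nabla v|^2\le C. \tag{4}$$

The condition $\gamma>d/2$ is equivalent to $s>2d/(d+2)$. Hence (4), with the Hölder and Sobolev inequalities, gives some $\kappa\in(1,2)$ such that

$$\|\rho v\|_{L^\infty L^s}+\|\rho v\otimes u\|_{L^2L^\kappa}+\|p(\rho)\|_{L^\infty L^1}\le C. \tag{5}$$

**Lemma 2 (weak limits).** *Let $v_n\rightharpoonup v$ in $L^2H^1_0$.*

*(i) Let $q>2d/(d+2)$. If $g_n$ is bounded in $L^\infty L^q$, $g_n(t)\rightharpoonup g(t)$ for a.e. $t$, and $w_n\rightharpoonup w$ in $L^2H^1$, then $g_nw_n\rightharpoonup gw$ in $L^1(Q)$.*

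*(ii) Let $L_{u_n}z_n=f_n$, with $f_n$ bounded in $L^2(Q)$ and $z_n$ bounded in $L^\gamma(\Sigma^\pm_\tau)$ uniformly in $\tau$. Along a subsequence, $f_n\rightharpoonup f$, and $z_n\rightharpoonup z$ on $Q$ and on every $\Sigma_\tau^\pm$. Moreover $z\in C_w([0,T];L^\gamma)$ and $L_uz=f$.*

*(iii) Let $L_{u_n}\rho_n=0$, let (4) hold uniformly, and let $\rho$ be the limit from (ii). Suppose that the functions $t\mapsto\int_\Omega\rho_nv_n\cdot\phi$ are equicontinuous for each $\phi$ in a dense subset of $L^{s'}$. Along a subsequence, $\rho_nv_n\to\rho v$ in $C_w([0,T];L^s)$ and $\rho_nv_n\otimes u_n\rightharpoonup\rho v\otimes u$ in $L^1(Q)$. For a.e. $\tau$, both $K(\tau)$ and $\mathcal D_\tau$ are lower semicontinuous along this sequence.*

*Proof.* (i) The embedding $L^q\subset(H^1)^*$ is compact. By dominated convergence, $\zeta g_n\to\zeta g$ strongly in $L^2(H^1)^*$ for every $\zeta\in L^\infty(Q)$.

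(ii) By (2), the functions $t\mapsto\int_\Omega z_n\phi$ are equicontinuous for $\phi\in C_c^\infty(\Omega)$. Apply Arzelà–Ascoli and weak compactness, and pass to the limit in (2) using (i).

(iii) By Arzelà–Ascoli, $\rho_nv_n$ converges in $C_w([0,T];L^s)$. Part (i) identifies the limit as $\rho v$, and then identifies the limit of $\rho_nv_n\otimes u_n$. Semicontinuity follows from the convexity of $\mathbb S(\nabla v):\nabla v$ and from the formula $K=\sup_{\phi\in L^\infty}\int_\Omega(\rho v\cdot\phi-\frac12\rho|\phi|^2)$. ∎

**Lemma 3 (the linear problem).** *Let $X\subset C_c^\infty(\Omega;\mathbb R^d)$ be finite dimensional, $w\in C([0,T];X)$, and $u=u_\infty+w$. Suppose $0<\underline\rho\le\rho_0,\rho_B\le\overline\rho$. There is a unique bounded solution $\rho=\rho[w]$ of $L_u\rho=0$ with these incoming values. It satisfies*

$$\underline\rho\,e^{-\Lambda(t)}\le\rho\le\overline\rho\,e^{\Lambda(t)},\qquad\Lambda(t)=\int_0^t\|\operatorname{div}u\|_{L^\infty(\Omega)} . \tag{6}$$

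*For each $\tau$, the map $w\mapsto\rho[w](\tau)\in L^2(\Omega)$ is continuous.*

*Proof.* We mollify the coefficients of (2). Let $\eta_j\ge0$ be even mollifiers in $x$, and put

$$\sigma^\pm=\max(\pm u_B\cdot\mathbf n,0)\,dS,\qquad\chi_j=\eta_j*1_\Omega+1/j,\qquad W_j=\eta_j*(1_\Omega u).$$

Extend $\rho_0$ by $\underline\rho$, and solve in $\mathbb R^d$, by characteristics,

$$\partial_t(\chi_j\rho_j)+\operatorname{div}(\rho_jW_j)=\eta_j*(\rho_B\sigma^-)-\rho_j\,(\eta_j*\sigma^+),\qquad\rho_j(0)=\eta_j*\rho_0 .$$

Since $\operatorname{div}(1_\Omega u)=1_\Omega\operatorname{div}u-\sigma^++\sigma^-$, this equation reads

$$\chi_j\partial_t\rho_j+W_j\cdot\nabla\rho_j=-\rho_j\,\eta_j*(1_\Omega\operatorname{div}u)+\eta_j*(\rho_B\sigma^-)-\rho_j\,(\eta_j*\sigma^-).$$

As $|\eta_j*(1_\Omega\operatorname{div}u)|\le\Lambda'\chi_j$, comparison along characteristics gives (6) for $\rho_j$.

Define $\rho$ as a weak-$*$ limit of $\rho_j$ in $Q$, and of $\eta_j*\rho_j$ on $(0,T)\times\Gamma_{\rm out}$. Test the conservative equation with a compactly supported Lipschitz $\varphi$. We have $\chi_j\to1_\Omega$ and $W_j\to1_\Omega u$ in $L^1_{\rm loc}$, and $\eta_j*(\rho_j\varphi)-\varphi\,(\eta_j*\rho_j)\to0$ uniformly. So all terms other than the one at time $\tau$ converge, and therefore that one converges too. This defines $\rho(\tau)$ and gives (2).

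If $z$ is the difference of two bounded solutions, Lemma 1 gives $\int_{\Sigma_\tau^+}z^2=-\int_{Q_\tau}z^2\operatorname{div}u$. Gronwall's lemma yields $z=0$.

Finally let $w_n\to w$. By Lemma 2(ii) and uniqueness, $\rho_n=\rho[w_n]\rightharpoonup\rho$. By Lemma 1,

$$\mathcal B_\tau[\rho_n\log\rho_n]=-\int_{Q_\tau}\rho_n\operatorname{div}u_n\to-\int_{Q_\tau}\rho\operatorname{div}u=\mathcal B_\tau[\rho\log\rho].$$

The function $\rho\log\rho$ is uniformly convex on the range (6), so (3) gives $\rho_n(\tau)\to\rho(\tau)$ in $L^2$. ∎

## 3. Approximate solutions

Put

$$|\phi|_*=\|\phi\|_{L^\infty(\Omega)}+\|\operatorname{div}\phi\|_{L^\infty(\Omega)} .$$

We solve the momentum equation up to an error $\alpha\in L^2(0,T)$, in the sense that

$$\Big|\Big[\int_\Omega\rho v\cdot\varphi\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\Big(\int_\Omega\rho v\cdot\partial_t\varphi+\langle F_P,\varphi\rangle\Big)dt\Big|\le\int_{t_1}^{t_2}\alpha\,|\varphi|_*\,dt \tag{7}$$

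for all $0\le t_1\le t_2\le T$ and $\varphi\in C_c^\infty([0,T]\times\Omega;\mathbb R^d)$.

Fix increasing finite-dimensional spaces $X_N\subset C_c^\infty(\Omega;\mathbb R^d)$ whose union is dense in $C_c^\infty$ for the $C^1(\overline\Omega)$ norm. For $0<\varepsilon<1$ let $\rho_0^\varepsilon=\max(\varepsilon,\min(\rho_0,1/\varepsilon))$. Choose $v_0^\varepsilon\in\bigcup_N X_N$ with $\|\sqrt{\rho_0^\varepsilon}\,v_0^\varepsilon-\sqrt{\rho_0}\,v_0\|_2\le\varepsilon$. As $\varepsilon\to0$, the initial densities converge in $L^\gamma$, the initial momenta converge in $L^s$, and the initial energies converge.

**Proposition 4.** *There is a pair $(\rho,u)$ with data $\rho_0^\varepsilon,v_0^\varepsilon,\rho_B$ such that $\rho$ is bounded, $L_u\rho=0$, and, with $C$ independent of $\varepsilon$:*

* *the bound (4) holds;*
* *inequality (7) holds with $P=p(\rho)$ and $\|\alpha\|_{L^2}\le C\sqrt\varepsilon$;*
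* *inequality (c) holds with $C\varepsilon$ added on the right.*

*Proof.* By mollification and a partition of unity, choose $p_\varepsilon\in C^\infty(0,\infty)$ with $p_\varepsilon'>0$ and $|p_\varepsilon-p|\le\varepsilon\min(1,\rho^2)$. Its potential $H_\varepsilon$ satisfies $|H_\varepsilon-H|\le\varepsilon\rho$. It therefore suffices to prove the proposition with $p_\varepsilon,H_\varepsilon$ in place of $p,H$.

**Step 1. Galerkin solutions.** Take $N$ so large that $v_0^\varepsilon\in X_N$. On $X_N$ choose a norm $|\cdot|_N$, smooth away from $0$, with

$$|\cdot|_*\le|\cdot|_N\le(1+1/N)|\cdot|_* .$$

A norm $(\sum_i\ell_i^{2m})^{1/2m}$, with suitable linear forms $\ell_i$ and large $m$, will do. The differential $J_N$ of $\frac12|\cdot|_N^2$ is Lipschitz. It satisfies $\langle J_Nv,v\rangle=|v|_N^2$ and $|\langle J_Nv,\phi\rangle|\le|v|_N|\phi|_N$.

Given $w\in C([0,T];X_N)$, let $\rho=\rho[w]$. Let $v=\mathcal Tw\in C^1([0,T];X_N)$ solve $v(0)=v_0^\varepsilon$ and

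$$\int_\Omega\Big(\rho\big(\partial_tv+(u_\infty+w)\cdot\nabla v+u\cdot\nabla u_\infty\big)\cdot\phi+\mathbb S(\nabla u):\nabla\phi-p_\varepsilon(\rho)\operatorname{div}\phi\Big)+\varepsilon\langle J_Nv,\phi\rangle=0 \tag{8}$$

for all $\phi\in X_N$, where $u=u_\infty+v$.

This is a globally Lipschitz ODE. Its mass matrix is positive definite by (6), and its coefficients are continuous in $t$ by Lemma 1. The map $\mathcal T$ sends bounded sets to bounded subsets of $C^1([0,T];X_N)$, so it is compact. It is continuous by Lemma 3 and uniqueness for the ODE.

Suppose $w=\theta\,\mathcal Tw$ with $0<\theta\le1$. Test (8) with $v$ and the continuity equation with $\frac12|v|^2$. Also apply Lemma 1 to $H_\varepsilon$. This gives

$$K(\tau)-K(0)+\mathcal D_\tau+\varepsilon\int_0^\tau|v|_N^2=\int_{Q_\tau}p_\varepsilon(\rho)\operatorname{div}v, \tag{9}$$

$$\mathcal B_\tau[H_\varepsilon(\rho)]=-\int_{Q_\tau}p_\varepsilon(\rho)\operatorname{div}(u_\infty+\theta v). \tag{10}$$

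Add $\theta$ times (9) to (10); the terms $p_\varepsilon(\rho)\operatorname{div}v$ cancel. We have $\int_\Omega\mathbb S(\nabla v):\nabla v\ge\mu\|\nabla v\|_2^2$ and $|\rho(u\cdot\nabla u_\infty)\cdot v|\le C\rho(1+|v|^2)$. The growth bounds on $p_\varepsilon,H_\varepsilon$ and Gronwall's lemma then give

$$\sup_\tau\Big(\theta K(\tau)+\int_{\Sigma_\tau^+}\rho^\gamma\Big)+\theta\int_0^T\big(\|\nabla v\|_2^2+\varepsilon|v|_N^2\big)\le C, \tag{11}$$

with $C$ independent of $\theta,N,\varepsilon$. In particular $\varepsilon\int_0^T|w|_*^2\le C$, so (6) yields

$$0<c_\varepsilon\le\rho\le C_\varepsilon,\qquad\text{uniformly in }N\text{ and }\theta. \tag{12}$$

Now (11) bounds $\sup_t\|w(t)\|_2$. Schaefer's theorem gives a fixed point $v_N$, with density $\rho_N$, satisfying (9)–(12) with $\theta=1$.

**Step 2. Weak limits as $N\to\infty$.** Add to (8) the continuity equation tested with $v_N\cdot\varphi$. This gives (7) for $\varphi\in C^1([0,T];X_N)$, with $P=p_\varepsilon(\rho_N)$ and $\alpha=(1+1/N)\varepsilon|v_N|_N$.

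Hence Lemma 2 applies. It gives a limit $(\rho,u)$ satisfying $L_u\rho=0$, (4) and (12). We may assume

$$p_\varepsilon(\rho_N)\overset{*}{\rightharpoonup}\overline p\ \text{ in }L^\infty(Q),\qquad|v_N|_N\rightharpoonup a\ \text{ in }L^2(0,T).$$

By density of the test functions, the limit satisfies (7) with $P=\overline p$ and $\alpha=\varepsilon a$. By (11), $\|\alpha\|_{L^2}\le C\sqrt\varepsilon$. It remains to identify $\overline p$ and to prove (c).

Apply Mazur's lemma to the pairs $(v_N,|v_N|_N)$. For a.e. $t$ it gives $\phi_j\in C_c^\infty(\Omega)$ with

$$\phi_j\to v(t)\ \text{ in }H_0^1,\qquad\limsup_j|\phi_j|_*\le a(t). \tag{13}$$

Hence $|v(t)|_*\le a(t)$. Together with (4) and (12), this gives $v\in L^\infty L^2\cap L^2L^\infty\subset L^4(Q)$. Consequently

$$F_{\overline p}\in L^2H^{-1},\qquad\rho u\in L^4(Q),\qquad\nabla|v|^2\in L^{4/3}(Q). \tag{14}$$

**Step 3. A reverse energy inequality.** We claim that, for a.e. $\tau$,

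$$\int_{Q_\tau}\overline p\operatorname{div}v\le K(\tau)-K(0)+\mathcal D_\tau+\varepsilon\int_0^\tau a^2 . \tag{15}$$

For $t<0$ set $\rho(t)=\rho_0^\varepsilon$, $v(t)=v_0^\varepsilon$ and $a(t)=|v_0^\varepsilon|_*$. We use the inequality

$$\tfrac12\rho_2|v_2|^2-\tfrac12\rho_1|v_1|^2\ge(\rho_2v_2-\rho_1v_1)\cdot v_1-\tfrac12(\rho_2-\rho_1)|v_1|^2,$$

whose two sides differ by $\frac12\rho_2|v_2-v_1|^2$.

Let $h>0$ and freeze $t$. By (13) and (14), the time-independent functions $v(t)$ and $\frac12|v(t)|^2$ are admissible in (7) and (2) respectively, with $a(t)$ in place of $|\varphi|_*$. Thus, for a.e. $t\in(-h,T-h)$,

$$K(t+h)-K(t)\ge\int_{\max(t,0)}^{t+h}\Big(\langle F_{\overline p}(t'),v(t)\rangle-\int_\Omega(\rho u)(t')\cdot\nabla\tfrac12|v(t)|^2-\varepsilon a(t')a(t)\Big)dt' .$$

Integrate over $t\in(-h,\tau)$, divide by $h$, and let $h\to0$. At Lebesgue points of $K$, the left side tends to $K(\tau)-K(0)$.

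On the right, the time averages of $F_{\overline p}$, $\rho u$ and $a$, cut off at $t'=0$, converge in $L^2H^{-1}$, $L^4$ and $L^2$ respectively. So the right side tends to

$$\int_0^\tau\Big(\langle F_{\overline p},v\rangle-\int_\Omega\rho u\cdot\nabla\tfrac12|v|^2-\varepsilon a^2\Big)dt .$$

The two convective terms cancel, and (15) follows.

**Step 4. Identification of $\overline p$.** Compare (15) with (9). By lower semicontinuity, for a.e. $\tau$,

$$\int_{Q_\tau}\overline p\operatorname{div}u\le\liminf_N\int_{Q_\tau}p_\varepsilon(\rho_N)\operatorname{div}u_N .$$

By Lemma 1, the limit also satisfies (10) with $\theta=1$. Hence (3) gives

$$\limsup_N\int_{\Sigma_\tau^+}H_\varepsilon(\rho_N|\rho)\le\int_{Q_\tau}(p_\varepsilon(\rho)-\overline p)\operatorname{div}u=-\lim_N\int_{Q_\tau}p_\varepsilon(\rho_N|\rho)\operatorname{div}u .$$

On the range (12), $H_\varepsilon''$ has a positive lower bound and $p_\varepsilon''$ is bounded. By Fatou's lemma, the bounded function $y(t)=\limsup_N\|\rho_N(t)-\rho(t)\|_2^2$ therefore satisfies

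$$y(\tau)\le C_\varepsilon\int_0^\tau\|\operatorname{div}u\|_\infty\,y\,dt\le C_\varepsilon'\int_0^\tau(1+a)\,y\,dt\quad\text{for a.e. }\tau .$$

So $y=0$ a.e. Thus $\rho_N\to\rho$ in $L^2(Q)$ and $\overline p=p_\varepsilon(\rho)$.

Finally, add (9) and (10), drop the friction term, and let $N\to\infty$. Lemma 2(iii) and the convexity of $H_\varepsilon$ give (c) for $p_\varepsilon,H_\varepsilon$. ∎

## 4. The limit $\varepsilon\to0$

Let $(\rho_n,u_n)$ be given by Proposition 4 with $\varepsilon=\varepsilon_n\to0$. The errors $\alpha_n$ tend to $0$ in $L^2(0,T)$. By (5) and (7), Lemma 2 applies; let $(\rho,u)$ be the limit. Each $\rho_n$ is bounded, so Lemma 1 gives

$$L_{u_n}b(\rho_n)=(b(\rho_n)-\rho_nb'(\rho_n))\operatorname{div}u_n\qquad\text{for }b\in C^1[0,\infty). \tag{16}$$

A Lipschitz field vanishing on the lateral boundary is a uniform limit of fields in $C_c^\infty([0,T]\times\Omega)$ whose first derivatives converge boundedly a.e. (cut off, then mollify). Such a field is therefore admissible in (7), with an error at most $C_\varphi\|\alpha_n\|_{L^1}$.

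### 4.1 The pressure near the boundary

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. There is a smooth field $\omega$ on $\overline\Omega$ with $\omega\cdot\nabla\delta\ge1$ a.e. near $\partial\Omega$. Indeed, where $\Omega$ lies above an $L$-Lipschitz graph, $\delta$ increases in the vertical direction at rate at least $(1+L^2)^{-1/2}$. Patch these directions with a partition of unity and rescale.

For small $h$ put $\phi_h=\min(\delta,h)\,\omega$. Then

$$|\phi_h|\le Ch,\qquad|\nabla\phi_h|\le C(1_{\{\delta<h\}}+h),\qquad\operatorname{div}\phi_h\ge1_{\{\delta<h\}}-Ch .$$

Testing (7) with $\phi_h$, and using (4) and (5), we get

$$\limsup_n\int_0^T\!\!\int_{\{\delta<h\}}p(\rho_n)\le C\big(h+\|\nabla\phi_h\|_{L^{\kappa'}}\big)\xrightarrow[h\to0]{}0 . \tag{17}$$

### 4.2 The effective viscous flux

Let $\nu=2\mu+\lambda$.

**Lemma 5.** *Let $z_n$ be uniformly bounded, with $L_{u_n}z_n=f_n$. Suppose $z_n\rightharpoonup z$ and $f_n\rightharpoonup f$ as in Lemma 2(ii). Then, for every $\tau$,*

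$$\int_{Q_\tau}\big(p(\rho_n)-\nu\operatorname{div}u_n\big)(z_n-z)\to0 .$$

*Proof.* By (17), (4) and (5), a thin neighbourhood of $\partial Q_\tau$ contributes arbitrarily little in the limit. It therefore suffices to prove the claim with a weight $\psi^2$, where $\psi\in C_c^\infty(Q_\tau)$.

Put $y_n=\psi(z_n-z)$ and $A_n=\nabla\Delta^{-1}y_n$. Then $\operatorname{div}A_n=y_n$, the matrix $\nabla A_n$ is symmetric, and $A_n$ is bounded in $L^\infty W^{1,q}$ for every $q<\infty$. Since $y_n(t)\rightharpoonup0$, we have $A_n(t)\to0$ uniformly on $\Omega$ for each $t$. Hence $A_n\to0$ in $L^2L^\infty$.

Subtracting the equations for $z_n$ and $z$ gives

$$\partial_tA_n=-\mathcal R\big(y_nu_n+\psi z(u_n-u)\big)+\nabla\Delta^{-1}g_n, \tag{18}$$

where, by Lemma 2(i),

$$g_n=\psi(f_n-f)+(z_n-z)\partial_t\psi+(z_nu_n-zu)\cdot\nabla\psi\rightharpoonup0\quad\text{in }L^2(Q).$$

We test (7) with $\varphi_n=\psi A_n$. To justify this, mollify $\varphi_n$ in space-time at fixed $n$. The left side converges because $\partial_t\varphi_n\in L^2L^{s'}$, $\nabla\varphi_n\in L^2L^{\kappa'}$ and $p(\rho_n)$ is bounded. Mollification does not increase $\sup_t|\varphi_n|_*$.

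Since $\operatorname{div}\varphi_n=\psi y_n+\nabla\psi\cdot A_n$, that supremum is bounded uniformly in $n$. *The error in (7) therefore tends to zero.* So do all terms containing an undifferentiated $A_n$, because their coefficients are bounded in $L^2L^1$.

The symmetry of $\nabla A_n$ and the identity $\int\partial_iu_n^j\,\partial_j\varphi_n^i=\int\operatorname{div}u_n\operatorname{div}\varphi_n$ give

$$\int_Q\mathbb S(\nabla u_n):\nabla\varphi_n=\nu\int_Q\psi y_n\operatorname{div}u_n+o(1).$$

With $M_n=\psi\rho_nv_n$, we are left with

$$\int_Q\psi y_n\big(p(\rho_n)-\nu\operatorname{div}u_n\big)=-\int_QM_n\cdot(\partial_tA_n+u_n\cdot\nabla A_n)+o(1).$$

Put $B_n=\mathcal RM_n$. By (18) and the symmetry of $\mathcal R$, the integral on the right equals

$$\int_QM_n\cdot\nabla\Delta^{-1}g_n-\int_Q\psi zB_n\cdot(u_n-u)+\int_Qu_n\cdot G_n,\qquad G_n^j=M_n\cdot\partial_jA_n-y_nB_n^j .$$

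The fields $M_n(t)$ and $B_n(t)$ converge weakly in $L^s$ for each $t$. The fields $\nabla\Delta^{-1}g_n$ and $u_n-u$ tend to zero weakly in $L^2H^1$. So the first two terms tend to zero by Lemma 2(i).

For the third term, note that $M_n-B_n$ is divergence free, while $A_n$ and $B_n$ are gradients. Therefore

$$G_n^j=\operatorname{div}\big(A_n^j(M_n-B_n)-B_n^jA_n\big)+\partial_j(A_n\cdot B_n).$$

Since $A_n(t)\to0$ uniformly, $G_n(t)\to0$ in distributions for each $t$. Also $G_n$ is bounded in $L^\infty L^q$ for every $q<s$. Choose $q\in(2d/(d+2),s)$ and apply Lemma 2(i) once more. ∎

### 4.3 No concentrations

*The sequence $p(\rho_n)$ is uniformly integrable on $Q$.* Otherwise, along a subsequence, there are $k_n\to\infty$ with $\int_{\{\rho_n\ge k_n\}}p(\rho_n)\ge c>0$.

Take a smooth $\beta\ge0$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, and put $z_n=\beta(\rho_n/k_n)$. Then $z_n\to0$ in $L^2(Q)$. By (16), $L_{u_n}z_n$ is bounded in $L^2(Q)$. Along a further subsequence, Lemma 5 gives

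$$c\le\int_Qp(\rho_n)z_n=\nu\int_Qz_n\operatorname{div}u_n+o(1)\to0,$$

a contradiction.

### 4.4 No oscillations

**Lemma 6.** *Along a subsequence, $\rho_n\to\rho$ in $L^1(\Sigma_\tau^+)$ for every $\tau$, and hence in $L^1(Q)$.*

*Proof.* Fix a concave $b_1\in C^1[0,\infty)$ that is the identity on $[0,1]$, strictly increasing on $[0,2]$, and constant afterwards. For a large integer $k$ put

$$b_k(\xi)=k\,b_1(\xi/k),\qquad z_n=b_k(\rho_n).$$

By (16), $L_{u_n}z_n=f_n$, where

$$0\le z_n\le2k,\qquad|f_n|\le2k\,1_{\{\rho_n>k\}}|\operatorname{div}u_n| . \tag{19}$$

By Lemma 2(ii) and a diagonal argument, for every $k$ we have $z_n\rightharpoonup z$, $f_n\rightharpoonup f$ and $L_uz=f$. Fix $\tau$ and set

$$Y_n=\|1_{\{\rho_n>k\}}(z_n-z)\|_{L^2(Q_\tau)} .$$

Below, constants are independent of $k$ and $n$, and $o(1)$ refers to $n\to\infty$ at fixed $k$.

**Damping by the pressure.** Define $\zeta\in[0,2k]$ by $b_k(\zeta)=z$. By monotonicity, $(p(\rho_n)-p(\zeta))(z_n-z)\ge0$ everywhere.

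If $\rho_n>k$, at least half of the interval between $\zeta$ and $\rho_n$ lies in $[k/2,\infty)$. There $p'\ge2ck^{\gamma-1}$ by (A2), so

$$|p(\rho_n)-p(\zeta)|\ge ck^{\gamma-1}|\rho_n-\zeta|\ge ck^{\gamma-1}|z_n-z| .$$

Since $\int_{Q_\tau}p(\zeta)(z_n-z)\to0$, Lemma 5 gives

$$\nu\int_{Q_\tau}(z_n-z)\operatorname{div}u_n\ge ck^{\gamma-1}Y_n^2+o(1). \tag{20}$$

**Entropy comparison.** Let $\Phi(\xi)=(\xi+\frac1k)\log(\xi+\frac1k)-\xi$. On $[0,2k]$,

$$\Phi'(\xi)=\log(\xi+\tfrac1k),\qquad|\Phi'|\le2\log k,\qquad\Phi-\xi\Phi'=-\xi+\tfrac1k\Phi' .$$

Apply Lemma 1 to $z_n$ and to $z$, and subtract. Using (3), $f_n\rightharpoonup f$ and $\operatorname{div}u_n\rightharpoonup\operatorname{div}u$, we obtain

$$\int_{\Sigma_\tau^+}\Phi(z_n|z)\le\int_{Q_\tau}\big(\Phi'(z_n)-\Phi'(z)\big)f_n-\int_{Q_\tau}(z_n-z)\operatorname{div}u_n+C\frac{\log k}{k}+o(1). \tag{21}$$

Where $\rho_n>k$ we have $z_n\ge k$, and hence

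$$|\Phi'(z_n)-\Phi'(z)|\le\frac{8\log k}{k}\,|z_n-z| .$$

For $z\ge k/2$ this follows from the mean value theorem. For $z<k/2$ it follows from $|z_n-z|\ge k/2$ and $|\Phi'|\le2\log k$.

By (19), the first integral on the right of (21) is thus at most $CY_n\log k$. Insert (20), and use $CY\log k-ck^{\gamma-1}Y^2\le C'k^{1-\gamma}\log^2k$. This gives

$$\limsup_n\int_{\Sigma_\tau^+}\Phi(z_n|z)\le C\Big(\frac{\log^2k}{k^{\gamma-1}}+\frac{\log k}{k}\Big)=:e_k .$$

**Conclusion.** Taylor's formula gives $|z_n-z|^2\le2(1+z_n+z)\Phi(z_n|z)$. By Cauchy–Schwarz and (4),

$$\limsup_n\|z_n-z\|_{L^1(\Sigma_\tau^+)}\le C\sqrt{e_k}.$$

Moreover $0\le\rho_n-z_n\le k^{1-\gamma}\rho_n^\gamma$. So $\rho_n-z_n$ and its weak limit $\rho-z$ both have norm at most $Ck^{1-\gamma}$ in $L^1(\Sigma_\tau^+)$. Therefore

$$\limsup_n\|\rho_n-\rho\|_{L^1(\Sigma_\tau^+)}\le C\big(\sqrt{e_k}+k^{1-\gamma}\big)\xrightarrow[k\to\infty]{}0 .$$

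Convergence in $L^1(Q)$ follows by dominated convergence in time. ∎

### 4.5 Proof of (a), (b) and (c)

Lemma 2 gives the stated function spaces, the initial and inflow values, and $L_u\rho=0$. Lemma 6 lets us pass to the limit in (16), for every $\tau$, when $b'$ has compact support. This proves (a).

By §4.3, Lemma 6 and Vitali's theorem, $p(\rho_n)\to p(\rho)$ in $L^1(Q)$. Passing to the limit in (7) with Lemma 2(iii) proves (b).

In the approximate energy inequality, the pressure term and the terms containing the data converge. The terms $K(\tau)$, $\mathcal D_\tau$ and $\int_{\Sigma_\tau^+}H(\rho_n)$ are lower semicontinuous. This proves (c).

## 5. The relative energy inequality

Let $V=U-u_\infty$. From (c), subtract (b) with $\varphi=V$, and add the continuity equation tested with $\frac12|V|^2$. For $\tau$ outside a null set independent of $U$, this gives

$$\begin{aligned}
&\Big[\int_\Omega\tfrac12\rho|u-U|^2\Big]_0^\tau+\mathcal B_\tau[H(\rho)]+\int_{Q_\tau}\mathbb S(\nabla u):\nabla(u-U)\\
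&\qquad\le\int_{Q_\tau}\Big(\rho(\partial_tU+u\cdot\nabla U)\cdot(U-u)-p(\rho)\operatorname{div}U\Big).
\end{aligned}$$

Next, $H(\rho|r)=H(\rho)-\rho H'(r)+p(r)$. The continuity equation tested with $H'(r)$, and the divergence theorem, give respectively

$$\mathcal B_\tau[\rho H'(r)]=\int_{Q_\tau}\rho(\partial_t+u\cdot\nabla)H'(r),$$

$$\mathcal B_\tau[p(r)]=\int_{Q_\tau}\Big(r(\partial_t+U\cdot\nabla)H'(r)+p(r)\operatorname{div}U\Big).$$

Combine these three relations and substitute

$$(\partial_t+U\cdot\nabla)H'(r)=H''(r)\big(\partial_tr+\operatorname{div}(rU)\big)-p'(r)\operatorname{div}U .$$

The result is (d). The Theorem is proved. ∎

For completeness we recall how the stability estimate of [KNS] follows. This argument is not new.

**Corollary.** *Assume also $p\in C^2(0,\infty)$. Let $(r,U)$ be a bounded solution of (1) with $\inf r>0$, $U|_{\partial\Omega}=u_B$, and all first derivatives in $L^2(0,T;C(\overline\Omega))$. Then $\mathcal E=\int_\Omega\big(\frac12\rho|u-U|^2+H(\rho|r)\big)$ satisfies*

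$$\mathcal E(\tau)\le C\big(\mathcal E(0)+\|\rho_B-r\|_{L^1((0,T)\times\Gamma_{\rm in})}\big)\quad\text{for a.e. }\tau .$$

*In particular, $(\rho,u)=(r,U)$ if the data agree.*

*Proof.* Mollification in time shows that $(r,U)$ is admissible in (d). Put $w=u-U$ and $G=\partial_tU+U\cdot\nabla U+\nabla H'(r)\in L^2L^\infty$. Testing $rG=\operatorname{div}\mathbb S(\nabla U)$ with $w$ turns (d) into

$$\begin{aligned}
\mathcal E(\tau)+\mu\int_{Q_\tau}|\nabla w|^2\le{}&\mathcal E(0)+\int_0^\tau\!\!\int_{\Gamma_{\rm in}}H(\rho_B|r)|u_B\cdot\mathbf n|\\
&+\int_{Q_\tau}\Big((r-\rho)G\cdot w-\rho(w\cdot\nabla U)\cdot w-p(\rho|r)\operatorname{div}U\Big).
\end{aligned}$$

We have $|p(\rho|r)|\le CH(\rho|r)$ and $(\rho-r)^2\le C(1+\rho)H(\rho|r)$. For $\rho\in[\frac12\inf r,2\sup r]$ both follow from Taylor's formula. Elsewhere they follow from $1+\rho+p(\rho)\le CH(\rho|r)$.

The last integral is therefore at most

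$$C\int_0^\tau\Big(\|G\|_\infty\,\mathcal E^{1/2}\|w\|_2+(\|G\|_\infty+\|\nabla U\|_\infty)\,\mathcal E\Big)dt .$$

The inequalities of Poincaré, Young and Gronwall finish the proof. ∎
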